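\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\title[Crepant resolutions with vanishing quantum parameters]{Crepant resolutions with vanishing quantum parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SL}{SL}
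\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\begin{abstract}
Boissi\`ere, Mann and Perroni recovered the Chen-Ruan ring of $\IP(1,3,4,4)$ from its crepant resolution with the quantum parameter over the isolated singular point set to zero. We prove that, for every projective Gorenstein orbifold of dimension $n\geq 3$, the parameters over an isolated singular point can be set to zero if and only if the point has type $\frac1n(1,\dots,1)$.

For weighted projective spaces we allow arbitrary singularities. The parameters over a connected component of the singular locus can be set to zero, compatibly with the hyperplane class, exactly for the isolated singular points of $\IP(1,\dots,1,n)$ and $\IP(1,n,n+1,\dots,n+1)$. We give an explicit isomorphism for the second family.
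\end{abstract}
\maketitle

\section{Introduction}

Let $\cX$ be a Gorenstein orbifold with projective coarse moduli space $X$, and let $\rho:Z\to X$ be a projective crepant resolution. The Gromov-Witten invariants of the rational curves contracted by $\rho$ deform the cohomology ring of $Z$ into a family of rings $H^\star_\rho(Z)(q)$. According to Ruan's \textit{Cohomological Crepant Resolution Conjecture} \cite{Ru}, \cite{CoR}, the Chen-Ruan ring $H^\star_\CR(\cX)$ of \cite{ChR} appears in this family when the quantum parameters $q$ are suitable roots of unity.

The conjecture, or a variant of it, has been established for:
\begin{itemize}
\item symplectic quotients, where there are no quantum corrections (see \cite{FG} and \cite{GK}), and Hilbert-Chow morphisms (see \cite{LQ});
\item transversal ${\rm A}_1$ and ${\rm A}_2$ singularities (see \cite{Pe}), and surface singularities in equivariant cohomology (see \cite{CCIT} and \cite{LP});
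\item the spaces $\IP(1,1,2)$, $\IP(1,1,1,3)$ and $\IP(1,3,4,4)$ (see \cite{CIT} and \cite{BMP2});
\item crepant toric wall-crossings, at the level of quantum connections (see \cite{CIJ}).
\end{itemize}

Boissi\`ere, Mann and Perroni \cite{BMP} found specializations which the conjecture does not predict. Their main theorem states that
$$
H^\star_\rho(Z)(\zeta,\zeta,\zeta,0)\cong H^\star_\CR(\IP(1,3,4,4))\qquad\text{for }\zeta=\pm\ii ,
$$
where the vanishing parameter belongs to the isolated singular point. They also proved that $H^\star(Z)\cong H^\star_\CR(\IP(1,\dots,1,n))$. In \cite{BMP2} they showed that the value $0$ can be replaced by $1$ for $\IP(1,3,4,4)$. To our knowledge, the question of when the value $0$ is admissible has remained open.

We answer it for all isolated singularities and for all weighted projective spaces. Let $n=\dim\cX\geq3$.

For an arbitrary $\cX$, the parameters over an isolated singular point can be set to zero if and only if the point has type $\frac1n(1,\dots,1)$ (Theorem \ref{thiso}). In particular, when all singularities are isolated, the algebras $H^\star(Z)$ and $H^\star_\CR(\cX)$ are isomorphic if and only if all singularities have this type. Nothing is assumed here about the local groups or about the isomorphism.

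For weighted projective spaces we consider isomorphisms which preserve the hyperplane class, as those of \cite{BMP} do. We extend the theorem of \cite{BMP} to every dimension:
$$
H^\star_\rho(Z)(\zeta,\dots,\zeta,0)\cong H^\star_\CR(\IP(1,n,n+1,\dots,n+1))
$$
for every primitive $(n+1)$-th root of unity $\zeta$. We then prove that this family and $\IP(1,\dots,1,n)$ are the only ones in which the parameters over a connected component of the singular locus can be set to zero (Theorem \ref{thwps}). The displayed isomorphism is a short deduction from known invariants of ${\rm A}_n$ resolutions. Most of the work goes into excluding all other cases.

\medskip
Section \ref{sec:wps} collects the facts we need on cyclic quotients and weighted projective spaces. In Section \ref{sec:main} we state the two theorems and prove a lemma on exceptional classes of square zero which underlies both. Section \ref{sec:proof} contains the classification of weighted projective spaces. It relies on the results on isolated singularities, which are proved independently in Section \ref{sec:iso}. The explicit isomorphism is constructed in Section \ref{sec:family}.

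\section{Quotient singularities and weighted projective spaces}\label{sec:wps}

\begin{notation}
Cohomology has complex coefficients. An \textit{orbifold} is a smooth connected Deligne-Mumford stack over $\IC$ with trivial generic stabilizer. It is \textit{Gorenstein} if the local groups act with determinant one. All resolutions are projective. An element of age one is called \textit{junior}. We write $\e_1,\dots,\e_n$ for the standard basis of $\IZ^n$, and we put $\e(I)=\sum_{i\in I}\e_i$ and $\one=(1,\dots,1)$. Inequalities between vectors are coordinatewise.
\end{notation}

Quotient singularities are $\IQ$-factorial. A resolution therefore carries an effective exceptional divisor whose negative is relatively ample, and it is the blow-up of an ideal defined by orders of vanishing along the exceptional divisors. There are finitely many crepant divisors, so a torus acting on the singular variety fixes each of them. Hence torus actions lift to crepant resolutions. In particular, crepant resolutions of simplicial toric varieties are toric.

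\subsection{Cyclic quotients}\label{sec:cyclic}
Let $G\subset\SL_n(\IC)$ be a finite cyclic group of diagonal matrices. Put
$$
N=\{v\in\IQ^n\mid {\rm diag}(\exp(2\pi\ii v_1),\dots,\exp(2\pi\ii v_n))\in G\},\qquad B=N\cap[0,1)^n .
$$
We identify $B$ with $G$; the age of $v\in B$ is $\sum v_i$. Let $\cA$ be the set of $v\in N$ with $v\geq0$ and $\sum v_i=1$. It consists of the junior elements and the $\e_i$.

The ring $A(G):=H^\star_\CR([\IC^n/G])$ has a basis $(y_v)_{v\in B}$, with $y_vy_{v'}=y_{v+v'}$ if $v+v'\in B$, and $y_vy_{v'}=0$ otherwise \cite{BCS}.

A crepant resolution $Y\to\IC^n/G$ corresponds to a unimodular triangulation of the convex hull of $\cA$, with vertex set $\cA$. If one exists, every element of $B$ is a sum of junior elements. Let $e_v\in H^2(Y)$ be the class of the toric divisor attached to $v\in\cA$. The ring $H^\star(Y)$ has dimension $|G|$ and is generated by $H^2(Y)$. The $e_v$ with $v$ junior form a basis of $H^2(Y)$, and
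\begin{equation}\label{SR}
e_{\e_i}=-\sum_{v\text{ junior}}v_ie_v,\qquad \prod_{v\in J}e_v=0\quad\text{if $J\subset\cA$ is not a face of the triangulation}
\end{equation}
(see \cite{CLS} for the toric background).

\subsection{Weighted projective spaces}
Let $\cX=\IP(w_0,\dots,w_n)$ be a Gorenstein orbifold, so that each $w_i$ divides $\sum_j w_j$. Put $H=c_1(\cO_\cX(1))$. For $\ga\in\IQ/\IZ$ set
$$
I(\ga)=\{i\mid w_i\ga=0\},\qquad d_\ga=|I(\ga)|-1,\qquad v_i(\ga)=\{w_i\ga\}\in[0,1).
$$
The sectors are the spaces $\IP((w_i)_{i\in I(\ga)})$ with $I(\ga)\ne\emptyset$. They have dimension $d_\ga$ and age $\sum_iv_i(\ga)$. Let $E_\ga$ be the unit class of the sector, with $E_\ga=0$ if $I(\ga)=\emptyset$. By \cite{BCS}, the classes $H^jE_\ga$ with $0\leq j\leq d_\ga$ form a basis of $H^\star_\CR(\cX)$, and
\begin{equation}\label{CRprod}
H^{d_\ga+1}E_\ga=0,\qquad
E_\ga E_{\ga'}=\prod_{i\,:\,v_i(\ga)+v_i(\ga')\geq1}(w_iH)\cdot E_{\ga+\ga'} .
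\end{equation}
The integral vanishes on the twisted sectors, and $\int H^n=1/\prod w_i$.

Let $\rho:Z\to X$ be a crepant resolution and $h=\rho^\star H$. Each junior $\ga$ gives an exceptional divisor, which maps onto the support of the sector $\ga$. We denote its class by $e_\ga$. Together with $h$, these classes form a basis of $H^2(Z)$. The strict transform of $\{x_i=0\}$ has class
\begin{equation}\label{strict}
w_ih-\sum_{\ga\text{ junior}} v_i(\ga)e_\ga .
\end{equation}

\medskip
Suppose that $S=\{x_0=x_1=0\}$ has generic stabilizer $\mu_r$ with $r\geq2$. Let $S^\circ\subset S$ be the open set where the stabilizer is $\mu_r$. Over $S^\circ$, the projection $X\dashrightarrow S$ is a bundle with fibre $\IC^2/\mu_r$ and structure group $\IC^\star/\mu_r$. Its preimage in $Z$ is the associated bundle $\pi$ whose fibre is the minimal resolution. Thus $\pi_\star$ is equivariant integration on that surface, with weights $t_0=w_0h$ and $t_1=w_1h$. Put $\kappa=t_0+t_1$.

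Number the exceptional divisors over $S^\circ$ along the chain as $e_1,\dots,e_{r-1}$, starting next to $\{x_0=0\}$. For $z=(z_0,\dots,z_{r-1})\in\IC^r$ with $\sum z_a=0$, put $D_z=\sum_j(z_0+\dots+z_{j-1})e_j$.

\begin{lemma}\label{Ar}
We have $\pi_\star D_z^2=-\sum_az_a^2$ and
$$
\pi_\star D_z^3=\frac r2(t_0-t_1)\sum_az_a^3-\frac\kappa2\sum_{a<b}(z_a-z_b)^3 .
$$
\end{lemma}
\begin{proof}
The class $e_j$ corresponds to $z_{j-1}=1$, $z_j=-1$, so the first formula is the Cartan matrix. At the point $e_j\cap e_{j+1}$, the classes $e_j$ and $e_{j+1}$ restrict to $(j+1)\kappa-rt_1$ and $rt_1-j\kappa$. This also holds for $j=0$ and $j=r-1$, if $e_0$ and $e_r$ denote the two non-compact toric curves. By localization, $\pi_\star$ takes the values
$$
-4\kappa,\qquad (j+1)\kappa-rt_1,\qquad rt_1-j\kappa
$$
on $e_j^3$, $e_j^2e_{j+1}$, $e_je_{j+1}^2$. On the same monomials the polarization of $\sum z_a^3$ takes the values $0,1,-1$, and that of $\sum_{a<b}(z_a-z_b)^3$ takes the values $8$, $r-2j-2$, $2j-r$. All three forms vanish on the other cubic monomials.
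\end{proof}

\section{The main results}\label{sec:main}

Let $\cX$ be a Gorenstein orbifold of dimension $n$ with projective coarse moduli space $X$, and let $\rho:Z\to X$ be a crepant resolution. The product $\ast_\rho$ of the \textit{quantum corrected cohomology ring} $H^\star_\rho(Z)(q)$ is defined by
\begin{equation}\label{qc}
\int_Z(\al_1\ast_\rho\al_2)\,\al_3=\int_Z\al_1\al_2\al_3+\sum_{\Ga}\Psi^Z_\Ga(\al_1,\al_2,\al_3)\,q^\Ga .
\end{equation}
Here $\Ga$ runs over the non-zero effective curve classes contracted by $\rho$, and $\Psi^Z_\Ga$ is the genus zero Gromov-Witten invariant. The series is evaluated at $q$, after analytic continuation if necessary.

A connected contracted curve lies over one singular point. So the series in \eqref{qc} is a sum of series in separate groups of parameters, one for each connected component of $\Sing X$. Setting the parameters over a component to zero means deleting the corresponding series.

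The cohomology splits in the same way. Since $X$ is a rational homology manifold, the trace map gives $R\rho_\star\IC_Z=\IC_X\oplus\cK$, with $\cK$ supported on $\Sing X$. Let $C$ be a union of connected components of $\Sing X$, let $C'$ be the union of the others, and write $\cK=\cK_C\oplus\cK_{C'}$. We obtain an orthogonal decomposition
$$
H^\star(Z)=H^\star(X)\oplus K_C\oplus K_{C'},\qquad K_C:=H^\star(X,\cK_C).
$$
The space $K_C$ consists of the classes supported on $\rho^{-1}(C)$ and killed by $\rho_\star$. An invariant $\Psi^Z_\Ga$ with $\Ga$ over $C$ vanishes if one argument lies in $K_{C'}$. By the fundamental class axiom it also vanishes if one argument lies in $H^\star(X)$. Hence $K_C\ast_\rho K_{C'}=0$, and
$$
R_C(q):=H^\star(X)\oplus K_C
$$
is a subring which depends only on the parameters over $C$. The product of $R_C(0)$ is the cup product. Likewise, let $K_C^\CR$ be the sum of the twisted sectors over $C$, and let $R_C^\CR:=H^\star(X)\oplus K_C^\CR$. This is a subring of $H^\star_\CR(\cX)$.

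\begin{definition}\label{def}
The value $q$ is \textit{admissible over $C$} if there is a graded algebra isomorphism $R_C(q)\cong R^\CR_C$ which is the identity on $H^\star(X)$.
\end{definition}

Such an isomorphism is an isometry, because the top degree lies in $H^\star(X)$. It therefore maps $K_C$ onto $K_C^\CR$. Isomorphisms over $C$ and over $C'$ combine to an isomorphism $H^\star_\rho(Z)(q)\cong H^\star_\CR(\cX)$. The isomorphisms of \cite{BMP} and \cite{BMP2} are of this form.

\begin{theorem}\label{thiso}
Let $n\geq3$ and let $C$ be a set of isolated singular points of $X$. The following are equivalent:
\begin{enumerate}
\item[(a)] every point of $C$ has type $\frac1n(1,\dots,1)$;
\item[(b)] the value $0$ is admissible over $C$.
\end{enumerate}
If $q'$ is admissible over the rest of $\Sing X$, they are also equivalent to:
\begin{enumerate}
\item[(c)] $H^\star_\rho(Z)(q',0)$ and $H^\star_\CR(\cX)$ are isomorphic as $\IC$-algebras.
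\end{enumerate}
In particular, if $\Sing X$ is finite, then $H^\star(Z)\cong H^\star_\CR(\cX)$ if and only if every singular point has type $\frac1n(1,\dots,1)$.
\end{theorem}

\begin{theorem}\label{thwps}
Let $\cX=\IP(w)$ have dimension $n\geq3$, and let $C$ be a non-empty union of connected components of $\Sing X$. The value $0$ is admissible over $C$ if and only if, up to order,
$$
w=(1,\dots,1,n)\qquad\text{or}\qquad w=(1,n,n+1,\dots,n+1),
$$
and $C$ is the coordinate point of weight $n$.

In the second case, for every primitive $(n+1)$-th root of unity $\zeta$, the maps \eqref{isopoint} and \eqref{isoA} define an isometric ring isomorphism
$$
H^\star_\CR(\IP(1,n,n+1,\dots,n+1))\cong H^\star_\rho(Z)(\zeta,\dots,\zeta,0).
$$
\end{theorem}

For $n=3$ the last assertion is the main theorem of \cite{BMP}. Taking $C=\Sing X$, we see that a graded isomorphism $H^\star(Z)\cong H^\star_\CR(\IP(w))$ with $h\mapsto H$ exists only for $\IP^n$ and $\IP(1,\dots,1,n)$.

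\begin{remark}
For $n=2$ the value $0$ is always admissible, since $K_C$ and $K_C^\CR$ are then non-degenerate quadratic spaces of the same dimension. We do not classify the non-isolated singularities of general orbifolds. There the value $0$ is admissible in other cases too, for instance in products and in the symplectic examples.
\end{remark}

Both proofs start from the following consequence of the Hodge index theorem. Note that the class $D$ is allowed to have complex coefficients.

\begin{lemma}\label{square}
Let $\rho:Z\to X$ be a resolution of a normal $\IQ$-factorial projective variety of dimension $n$, and let $h$ be the pull-back of an ample class. Let $\cE_d\subset H^2(Z)$ be spanned by the exceptional prime divisors whose image has dimension at most $d$. Suppose that $0\leq d\leq n-3$, that $D\in\cE_d$, and that $h^dD^2\cE_d=0$. Then $D\in\cE_{d-1}$.
\end{lemma}
\begin{proof}
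Write $D=\al+\ii\be$ with $\al,\be\in\cE_d$ real, and note that $h^{d+1}\cE_d=0$. Choose an ample $\IQ$-divisor $L=h-\sum_F\ell_FF$, where $F$ runs over the exceptional prime divisors and $\ell_F\geq0$. By the Hodge index theorem, each form
$$
(x,y)_F=\int_Z x\,y\,h^dL^{n-d-3}F
$$
on real divisor classes has at most one positive eigenvalue. We claim that $(\al,\al)_F\leq0$ and $(\be,\be)_F\leq0$.

If $\dim\rho(F)\leq d$, then $(D,D)_F=0$. So $\al$ and $\be$ are orthogonal and have the same square, and this square cannot be positive. If $\dim\rho(F)>d$, then $(h,h)_F\geq0$ and $(h,L)_F>0$. The form is then negative semidefinite on the orthogonal complement of $h$, which contains $\al$ and $\be$. This proves the claim. It follows that
$$
\int_Z(\al^2+\be^2)h^dL^{n-d-2}=-\sum_F\ell_F\big((\al,\al)_F+(\be,\be)_F\big)\geq0 .
$$

Now cut $Z$ down to a smooth surface by $d$ general divisors in a multiple of $h$ and $n-d-2$ in a multiple of $L$. The $F$ with $\dim\rho(F)<d$ miss this surface. Those with $\dim\rho(F)=d$ cut out non-zero contracted curves with no common components. Contracted curves have a negative definite intersection matrix, so the inequality forces $\al,\be\in\cE_{d-1}$.
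\end{proof}

The next example shows that Theorem \ref{thwps} fails if we drop the condition $h\mapsto H$. It also shows that some, but not all, of the parameters over a point of another type may vanish.

\begin{example}
The singular locus of $|\IP(1,2,2,5)|$ consists of a curve $C$ of ${\rm A}_1$ singularities and a point $p$ of type $\frac15(1,2,2)$.

\medskip
(1) By \eqref{CRprod} and \eqref{strict},
\begin{align*}
R_C(0)&=\IC[h,e]/\langle(h-\tfrac e2)(5h-\tfrac e2),\,h^2e\rangle,\\
R_C^\CR&=\IC[H,E]/\langle E^2-5H^2,\,H^2E\rangle .
\end{align*}
Both rings are isomorphic to $\IC[u,v]/\langle uv,u^3-v^3\rangle$, although $0$ is not admissible over $C$.

\medskip
(2) The exceptional divisors over $p$ are a plane $e_1$ and a ruled surface $e_2\cong\mathbb F_3$, with $e_1^3=9$, $e_1^2e_2=-3$, $e_1e_2^2=1$ and $e_2^3=8$. Set the parameter of a line in $e_1$ to zero, and let $q$ be that of a fibre of $e_2$. The $k$-th multiple of the fibre has the standard invariant $-2/k^3$. With $u=3x-y$ and $v=5y$, the corrected cube of $xe_1+ye_2$ is
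$$
\frac13\Big(u^3+\frac{v^3}5+\frac{2q}{9(1-q)}(v-u)^3\Big).
$$
For $q=(1\pm4\sqrt{-5})/9$ this cubic has one double and one simple root. So does the Chen-Ruan cubic, because the junior elements $g=\frac15(1,2,2)$ and $g'=\frac15(3,1,1)$ satisfy $2g+g'=\one$. Hence $(0,q)$ is admissible over $p$.
\end{example}

\section{Proof of Theorem \ref{thwps}}\label{sec:proof}

In both families the point of weight $n$ has type $\frac1n(1,\dots,1)$, so $0$ is admissible over it by Theorem \ref{thiso}. The last assertion of the theorem is proved in Section \ref{sec:family}. Here we prove that there are no other cases.

Let $\varphi:R_C(0)\to R_C^\CR$ be an isomorphism as in Definition \ref{def}. Put $d=\dim C$ and $c=n-d\geq2$. Step (1) treats the case $d=0$. Steps (2)--(6) derive a contradiction from $d\geq1$.

\medskip
(1) \textit{The case $d=0$.} By Theorem \ref{thiso}, each point of $C$ has type $\frac1n(1,\dots,1)$. After renumbering, one of them has weight $w_0=n$, and $w_1,\dots,w_n$ are prime to $n$ and congruent to each other modulo $n$. In particular $C$ has no other point.

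Write $\sum w_i=nm$. For $i\geq1$ the weight $w_i$ divides $m$. The $n$ integers $m-w_i$ are thus non-negative and congruent modulo $n$, and their sum is $n$. There are two possibilities. If they are all equal to $1$, then $m-1$ divides $m$, so all these weights are $1$. Otherwise one of them, say $m-w_1$, is $n$ and the others are $0$. Then $w_1$ divides $n$, so $w_1=1$ and $w_2=\dots=w_n=n+1$.

\medskip
(2) \textit{If $\ga$ is junior, lies over $C$ and has $d_\ga\leq n-3$, then $v_i(\ga)<\frac12$ for all $i$.}

From now on $d\geq1$. Let $\cE_j$ and $\cF_j$ be spanned by the $e_\ga$ and the $E_\ga$ respectively, where $\ga$ is junior, lies over $C$ and has $d_\ga\leq j$. Lemma \ref{square} applies to these $\cE_j$, since the other exceptional divisors are disjoint from $\rho^{-1}(C)$. The space $\cF_j$ is the kernel of $H^{j+1}$ on the degree two part of $K^\CR_C$. As $h^{j+1}\cE_j=0$ and $\dim\cE_j=\dim\cF_j$, we have $\varphi(\cE_j)=\cF_j$.

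Suppose that $v_i(\ga)\geq\frac12$, and put $j=d_\ga$. By \eqref{CRprod}, $E_\ga^2$ is divisible by $H$, so $H^jE_\ga^2\cF_j=0$. Lemma \ref{square}, applied to $\varphi^{-1}(E_\ga)$, gives $E_\ga\in\cF_{j-1}$. This is false.

\medskip
(3) \textit{The generic singularities.} Let $S_1,\dots,S_s$ be the irreducible components of $C$ of dimension $d$. They are coordinate subspaces. The generic stabilizer $G_\nu\subset\IQ/\IZ$ of $S_\nu$ acts freely on the normal space $\IC^c$ minus the origin. The sectors of dimension $d$ over $C$ are the non-zero elements of the $G_\nu$, and each belongs to only one $G_\nu$. Over the open orbit of $S_\nu$, the map $\rho$ is given transversally by a crepant resolution $Y_\nu\to\IC^c/G_\nu$.

We claim that \textit{if $c\geq3$, then $s=1$ and $G_1$ has type $\frac1c(1,\dots,1)$.} Restriction to general points of the $S_\nu$ gives surjective algebra homomorphisms
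$$
\res:R_C(0)^{>0}\to\prod_\nu H^{>0}(Y_\nu),\qquad \res':(R_C^\CR)^{>0}\to\prod_\nu A(G_\nu)^{>0}.
$$
Their targets have the same dimension, and both kill $H^{>0}(X)$. On $K_C^\CR$, the kernel of $\res'$ is the kernel of $H^d$.

Let $\al\in K_C$ satisfy $\res\al=0$, and let $X'$ be a general intersection of $d$ very ample divisors. The complex $\cK_C|_{X'}$ is supported at finitely many general points of the $S_\nu$. By proper base change, $\al$ vanishes on $\rho^{-1}(X')$, so $h^d\al=0$. Thus $\varphi$ maps $\ker(\res)$ into $\ker(\res')$, and it induces an isomorphism between the two targets. By Theorem \ref{local} below, every $G_\nu$ has type $\frac1c(1,\dots,1)$. Since $\IQ/\IZ$ has only one subgroup of order $c$, we get $s=1$.

\medskip
(4) \textit{The stabilizer does not jump along a divisor of $S_\nu$.} Let $G$ be the generic stabilizer of a coordinate hyperplane of $S_\nu$. It is a cyclic subgroup of $\SL_{c+1}(\IC)$, where we take the last coordinate tangent to $S_\nu$. The kernel of its action on this coordinate is $G_\nu$. We use the notation of Section \ref{sec:cyclic} for $G$. Suppose that $k=[G:G_\nu]\geq2$.

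Let $c=2$. A generator of $G$ has no zero coordinate, so it or its inverse is junior. By (2), the map $v\mapsto\one-2v$ preserves the finite set of junior elements with no zero coordinate. This map doubles the distance to $\frac13\one$, so the set is $\{\frac13\one\}$. Then $G$ has type $\frac13(1,1,1)$, which contradicts $G_\nu\neq0$.

Let $c\geq3$. Now (2) applies to every junior element of $G$. By (3), the only junior element of $G_\nu$ is $g=(\frac1c,\dots,\frac1c,0)$. Since $B$ consists of sums of junior elements, some junior $v$ has last coordinate $\frac1k$. For such a $v$, let $m=m(v)$ be the least positive integer with $v+mg\notin B$. By (2) we have $\frac c2<m\leq c$.

Write $v+mg=v'+\e(M)$ with $v'\in B$ and $\emptyset\ne M\subset\{1,\dots,c\}$. The last coordinate shows that $v'$ is a junior element plus a non-negative multiple of $g$. As $v'_i<\frac1c$ for $i\in M$, the element $v'$ is itself junior, and so $|M|=m$. If $m<c$, then
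$$
v'+(c-m)g=v+\e(\{1,\dots,c\}\setminus M)\notin B .
$$
This gives $m(v')\leq c-m<\frac c2$, which is impossible. So $m=c$, that is, $v_i<\frac1c$ for all $i\leq c$. But then $g-v+\e_{c+1}$ is junior with last coordinate $1-\frac1k\geq\frac12$, contrary to (2).

\medskip
(5) \textit{Separating the divisors over the $S_\nu$.} Let $\ga\in G_\nu$ and $\ga'\notin G_\nu$ be junior. By (4), the set $I(\ga)\cap I(\ga')$ has at most $d-1$ elements. Hence
\begin{equation}\label{orth}
h^{d-1}e_\ga e_{\ga'}=0,\qquad H^{d-1}E_\ga E_{\ga'}=0 .
\end{equation}
The first equality holds because the two divisors meet over a set of dimension at most $d-2$. The second holds because every index of $I(\ga+\ga')$ outside $I(\ga)\cap I(\ga')$ contributes a factor to \eqref{CRprod}.

Let $\cV$ and $\cW$ be spanned by the junior classes $e_\ga$ and $E_\ga$ with $\ga\in\bigcup G_\nu$. Thus $\cE_d=\cV\oplus\cE_{d-1}$ and $\cF_d=\cW\oplus\cF_{d-1}$. For $x\in\cW$, write $\varphi^{-1}(x)=\psi(x)+D$ with $\psi(x)\in\cV$ and $D\in\cE_{d-1}$. By \eqref{orth} we have $h^{d-1}D\,\cE_{d-1}=0$. Lemma \ref{square} gives $D\in\cE_{d-2}$, so $h^{d-1}D=0$. Therefore $\psi:\cW\to\cV$ is a linear isomorphism with
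\begin{equation}\label{forms}
\int H^dx^c=\int_Zh^d\psi(x)^c,\qquad \int H^{d-1}x^{c+1}=\int_Zh^{d-1}\psi(x)^{c+1}.
\end{equation}

\medskip
(6) \textit{The contradiction.} Let $c\geq3$. By (3), $\cV=\IC e_\ga$ and $\cW=\IC E_\ga$ for an element $\ga$ of order $c$. The class $E_\ga^{c+1}$ lies in a twisted sector, so $\int H^{d-1}E_\ga^{c+1}=0$.

On $Z$, the strict transforms of the divisors $\{x_i=0\}$ with $i\notin I(\ga)$ have empty intersection. By \eqref{strict} and \eqref{orth}, this gives $h^{d-1}e_\ga\prod_{i\notin I(\ga)}(w_ih-e_\ga/c)=0$. Since $h^{d+1}e_\ga=0$, we obtain
$$
\int_Zh^{d-1}e_\ga^{c+1}=c\sum_{i\notin I(\ga)}w_i\int_Zh^de_\ga^c=c\,(-c)^{c-1}\sum_{i\notin I(\ga)}w_i\int_{S_1}h^d\neq0 .
$$
This contradicts \eqref{forms}.

Let $c=2$. Then \eqref{forms} identifies a non-degenerate quadratic form and a cubic form on $\cW$ with those on $\cV$. On $\cW$ the cubic is harmonic for the quadratic form. Indeed, the vector dual to $E_\ga$ is a multiple of $E_{-\ga}$, and $\int H^{d-1}E_\ga E_{-\ga}E_{\ga'}=0$ for $\ga'\neq0$.

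On $\cV$ both forms are direct sums over $\nu$, by \eqref{orth}. By (4), a general complete intersection curve in $S_\nu$ lies in $S_\nu^\circ$, so each summand is computed by Lemma \ref{Ar}. On the hyperplane $\sum z_a=0$, the Laplacian of $\sum z_a^3$ is zero, while that of $\sum_{a<b}(z_a-z_b)^3$ is $12\sum_{a<b}(z_a-z_b)\neq0$. Since $\kappa$ is a positive multiple of $h$, the cubic on $\cV$ is not harmonic. This again contradicts \eqref{forms}. \qed

\section{Isolated singularities}\label{sec:iso}

Theorem \ref{thiso} will follow from a local statement. Its algebras have no unit.

\begin{theorem}\label{local}
Let $n\geq3$. For $\nu=1,\dots,s$, let $G_\nu\subset\SL_n(\IC)$ be a non-trivial finite cyclic group acting freely outside the origin, and let $Y_\nu\to\IC^n/G_\nu$ be a crepant resolution. If
$$
\prod_\nu H^{>0}(Y_\nu)\cong\prod_\nu A(G_\nu)^{>0}
$$
as $\IC$-algebras, then every $G_\nu$ has type $\frac1n(1,\dots,1)$.
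\end{theorem}

We first show that only cyclic groups need to be considered. For these, an isomorphism will force any two vertices of the triangulation to span an edge. We determine the groups for which this can happen, and then compare the relations of lowest degree in the two rings.

\subsection{The group}

\begin{lemma}\label{cyclic}
Let $\dim V\geq3$, and let $G\subset\SL(V)$ be a finite group acting freely outside the origin. If $V/G$ has a crepant resolution $Y$, then $G$ is cyclic.
\end{lemma}
\begin{proof}
We use the following known facts. A small loop around an exceptional divisor of $Y$ represents a junior element \cite{IR}, and $G$ is generated by junior elements \cite[Thm.~1.1]{Ya}. Abelian subgroups of $G$ are cyclic, and Sylow subgroups are cyclic or generalized quaternion. If $G$ is not solvable, then by a theorem of Zassenhaus it has a subgroup $\SL_2(\mathbb F_5)\times M$ of index at most $2$, with $|M|$ prime to $30$ \cite[Ch.~5 and 6]{Wo}.

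We also use an elementary remark.

\smallskip
$(\ast)$ \textit{Suppose that, on an invariant subspace of dimension $k\geq3$, the spectrum of $g\in G$ is stable under $\mu_m$ for some $m\geq2$. Then $g$ is not junior.}

\smallskip\noindent
Indeed, each of the $k/m$ orbits of eigenvalues contributes more than $(m-1)/2$ to the age, and $k(m-1)\geq2m$.

Let $A$ be a normal abelian subgroup. Its characters in $V$ are faithful. An element inducing an automorphism of $A$ of order $m\geq2$ therefore permutes the eigenspaces of $A$ in cycles of length $m$, and by $(\ast)$ it is not junior. So every normal abelian subgroup is central.

Assume that $G$ is not abelian. We claim that all irreducible summands of $V$ have dimension two. Recall that the Fitting subgroup of a solvable group contains its own centralizer.

Suppose first that $G$ is solvable. Its Fitting subgroup is then non-abelian, with central odd part. A generalized quaternion group of order at least $16$ has a non-central characteristic cyclic subgroup. So the $2$-part is the quaternion group $Q$ of order $8$, and the centralizer of $Q$ is the centre $Z(G)$. By Clifford theory, an irreducible summand has the form $\IC^2\otimes U$, where $U$ is an irreducible projective representation of $G/QZ(G)\subset{\rm Out}(Q)=\mathfrak S_3$. If $\dim U>1$, this group is $\mathfrak S_3$ and $U$ is its standard representation. By $(\ast)$ no junior element then maps to a transposition, which is impossible.

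Suppose next that $G$ is not solvable, and let $Q=\SL_2(\mathbb F_5)$. The centralizer of $Q$ has cyclic Sylow subgroups, so it is solvable. Its Fitting subgroup is cyclic and normal in $G$, hence central, and so the centralizer is $Z(G)$. The restriction of $V$ to $Q$ is a sum of copies of the two representations of dimension two, which the outer automorphism exchanges. By $(\ast)$, junior elements induce inner automorphisms. Hence $G=QZ(G)$, and the claim follows.

Write $V=V_1\oplus V'$ with $\dim V_1=2$, and let $\IC^\star$ scale $V'$. The strict transform $S\subset Y$ of $V_1/G$ is a component of the fixed locus, so it is a resolution of $V_1/G$. By \cite{BB}, its attracting set is open in $Y$ and is an affine bundle over $S$.

Since $G$ is not cyclic, the minimal resolution of $V_1/G$ is star-shaped, and one of its three branches is a single $(-2)$-curve \cite{Br}. A loop around this curve represents a non-central element $g$ with $g^2$ central. Consider the strict transform of the curve in $S$, and its preimage in the attracting set. This preimage is a divisor which maps into $V'/G$, so it is exceptional. A loop around it also represents $g$. But $g$ has opposite eigenvalues on each irreducible summand of $V$. By $(\ast)$ neither $g$ nor $g^{-1}$ is junior, a contradiction.
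\end{proof}

\subsection{The junior elements}

\begin{proposition}\label{loop}
Let $G\subset\SL_n(\IC)$ be cyclic of order $r>1$ and act freely outside the origin. Assume that every element of $B$ is a sum of junior elements, and that
\begin{equation}\label{sidon}
p+p'=v+v'\ \text{ with }\ p,p',v,v'\in\cA\quad\Longrightarrow\quad\{p,p'\}=\{v,v'\}.
\end{equation}
Then there are a numbering $g_1,\dots,g_k$ of the junior elements and a partition $\{1,\dots,n\}=N_1\sqcup\dots\sqcup N_k$ such that, with $b_u=|N_u|+1$ and $g_{k+1}=g_1$,
\begin{equation}\label{looprel}
b_ug_u=g_{u+1}+\e(N_u)
\end{equation}
for all $u$. Moreover $b_u\geq3$, and
\begin{equation}\label{loopring}
A(G)=\IC[y_1,\dots,y_k]\big/\big\langle y_1^{b_1},\dots,y_k^{b_k},\ y_1^{b_1-1}\cdots y_k^{b_k-1}\big\rangle .
\end{equation}
\end{proposition}

Cyclic relations of the shape \eqref{looprel} also describe Stein's lattice tilings by notched cubes \cite{St}.

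We keep the hypotheses of the proposition until the end of its proof. Each coordinate is a bijection from $B$ onto $\{0,\frac1r,\dots,\frac{r-1}r\}$. All coordinates of a junior element $v$ are less than $\frac12$. Otherwise $2v-\e_i\in\cA$ for some $i$, contrary to \eqref{sidon}. The next lemma comes from one step of the Hirzebruch-Jung algorithm.

\begin{lemma}\label{HJ}
Let $p,v$ be junior and let $i\neq1$. Suppose that $p_1<v_1$, $p_i>v_i$ and $v_1p_i-p_1v_i=\frac1r$. Then $p\leq mv$, where $m=\lceil p_i/v_i\rceil$.
\end{lemma}
\begin{proof}
A bar denotes projection to the coordinates $1$ and $i$. The lattice $\bar N$ has covolume $\frac1r$, so $\bar v$ and $z=m\bar v-\bar p$ form a basis of it. We have $z_1>v_1$ and $0\leq z_i<v_i$.

The vector $z$ is not a sum of two non-zero non-negative vectors of $\bar N$. Indeed, one summand would be $\lambda\bar v+\mu z$ with $\lambda\geq1$. Its first coordinate is non-negative, so $\lambda+\mu\geq1$. Its second coordinate is then at least $v_i$, which exceeds $z_i$.

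It follows that $z=\bar p'$, where $p'$ is either $\e_1$ or a junior element. The vector $mv-p-p'\in N$ has first coordinate zero, so it lies in $\IZ^n$. Its other coordinates are greater than $-1$, because $p_l+p'_l<1$ for $l\neq1$. Hence $mv-p-p'\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loop}]
For $0\leq j<r$, let $\be(j)\in B$ be the element with first coordinate $j/r$. The element $g_1:=\be(1)=(\al_1,\dots,\al_n)$ is junior, since its first coordinate is minimal.

We construct the following data by induction on $t\geq1$:
\begin{itemize}
\item integers $b_1,\dots,b_{t-1}\geq2$ such that, for $u\leq t$, we have $c_u:=b_1\cdots b_{u-1}<r$ and $g_u:=\be(c_u)$ is junior;
\item disjoint sets $N_1,\dots,N_{t-1}\subset\{2,\dots,n\}$ with $|N_u|=b_u-1$, such that \eqref{looprel} holds for $u<t$.
\end{itemize}
Given these data, expand each integer $j\geq0$ as $j=\sum_{u\leq t}x_uc_u$, with digits $0\leq x_u<b_u$ for $u<t$. Put
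\begin{equation}\label{W}
W(j)=\sum_{u\leq t}x_ug_u=jg_1-\sum_{u<t}\lfloor j/c_{u+1}\rfloor\,\e(N_u).
\end{equation}
As part of the induction we require $W(j)\in B$ for $j\leq c_t$. For $t=1$ there is nothing to construct.

Let $j$ be the least integer with $W(j)\notin B$, so that $c_t<j\leq r$. Let $x_u$ be its digits; then $x_t\geq1$. Since $W(j)\leq W(j-1)+g_1$, all coordinates of $W(j)$ are less than $2$.

Suppose that $j<r$. Then $v:=\be(j)=W(j)-\e(M)$ for a non-empty set $M\subset\{2,\dots,n\}$. The element $v$ is junior. Otherwise $v=W(j')+W(j'')$ with $j'+j''=j$, and \eqref{W} would give $v\geq W(j)$. Let $R$ be the complement of $N_1\cup\dots\cup N_{t-1}$. For $l\in R$ we have $W(j)_l=(j/c_t)(g_t)_l$, and $j/c_t<x_t+1$. Taking sums of coordinates, we obtain
\begin{equation}\label{count}
|M|=x_1+\dots+x_t-1,\qquad |M\cap R|\leq x_t .
\end{equation}

\medskip
(1) \textit{We have $M\subset R$.} Otherwise, take the largest $u$ such that $M$ meets $N_u$, and choose $i\in M\cap N_u$. Put $c=c_{u+1}$ and $\de=(g_{u+1})_i=c\al_i-1$. Since $(c-1)\al_i=W(c-1)_i<1$, we have $0<\de<\al_i$. Write $j=ac+a'$ with $0\leq a'<c$; then $a\geq1$. From
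$$
a\de+a'\al_i=W(j)_i\geq1>W(ac-1)_i=(a-1)\de+(c-1)\al_i
$$
we get $a'=c-1$. Thus $x_{u'}=b_{u'}-1$ for all $u'\leq u$, and
\begin{equation}\label{det}
v_i=(a+1)\de-\al_i<\de,\qquad j\de-cv_i=1 .
\end{equation}

Suppose that $M\cap R=\emptyset$. Then $|M|\leq|N_1|+\dots+|N_u|=x_1+\dots+x_u$. By \eqref{count}, we have $M=N_1\cup\dots\cup N_u$ and $x_t=1$, and the remaining digits vanish. The relations \eqref{looprel} give $v+g_1=g_t+g_{u+1}$, contrary to \eqref{sidon}.

So there is an index $l\in M\cap R$, and $v_l=j\al_l-1<\al_l$. Lemma \ref{HJ} applies to $(g_1,v,l)$, and by \eqref{det} it also applies to $(g_{u+1},v,i)$. Therefore
$$
g_1\leq m'v,\quad g_{u+1}\leq mv,\qquad\text{where } m'=\lceil\al_l/v_l\rceil\geq2,\quad m=\lceil\de/v_i\rceil .
$$
The $i$-th coordinate of the first inequality gives $\de<\al_i\leq m'v_i$, so $m\leq m'$. The $l$-th coordinate of the second gives $m\geq c\al_l/v_l>2(m'-1)\geq m'$. This is a contradiction.

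\medskip
(2) \textit{The inductive step.} By (1) and \eqref{count}, we have $x_1+\dots+x_{t-1}\leq1$. Suppose that equality holds. Then $W(j)=x_tg_t+g_u$ for some $u<t$, and $|M|=x_t$. Since $M\subset R$, the vector $v^*=(x_t+1)g_t-\e(M)$ is non-negative, so it lies in $\cA$. The relation $v^*+g_u=v+g_t$ contradicts \eqref{sidon}.

Hence $j=x_tc_t$ with $x_t\geq2$. We put $b_t=x_t$, $N_t=M$ and $g_{t+1}=v$. The new function $W$ agrees with the old one below $c_{t+1}=j$ and takes the value $v$ there. This completes the step.

\medskip
(3) \textit{The last step.} The induction stops at some $t=k$ with $j=r$. Then $B=\{W(0),\dots,W(r-1)\}$, so the junior elements are $g_1,\dots,g_k$. They are linearly independent, because they span the same space as $g_1,\e(N_1),\dots,\e(N_{k-1})$.

The coordinates of $W(r)$ are integers strictly between $0$ and $2$, so $W(r)=\one$. For $0\neq v\in B$ we have $\one-v\in B$. By linear independence, the digits of $r$ therefore dominate those of every smaller integer. So $x_u=b_u-1$ for $u<k$. Put $b_k=x_k+1$ and $N_k=R$. Then
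$$
\one=W(r)=b_kg_k-g_1+\e(N_1)+\dots+\e(N_{k-1}),
$$
which is \eqref{looprel} for $u=k$. Summing its coordinates gives $|N_k|=b_k-1$. No $b_u$ equals $2$, by \eqref{sidon}. Finally, $B\cup\{\one\}$ is the set of sums $\sum x_ug_u$ with $0\leq x_u<b_u$, and this gives \eqref{loopring}.
\end{proof}

\subsection{Comparison of the rings}

\begin{proof}[Proof of Theorem \ref{local}]
Both algebras are generated in degree two. Passing to the graded algebras associated with their powers, we may assume that the isomorphism $\varphi$ is graded.

No non-zero $D\in H^2(Y_\nu)$ has square zero. To see this, extend $Y_\nu$ to a resolution of $\IP^n/G_\nu$, write $D$ as a combination of exceptional divisors over the origin, and apply Lemma \ref{square} with $d=0$. Hence $y_v^2\neq0$ for every junior element $v$ of every $G_\nu$. This means that all coordinates of $v$ are less than $\frac12$. The product of two elements of $A(G_\nu)$ of degree two is thus computed in the domain $\IC[N]$, and it is non-zero if both factors are non-zero.

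For $\nu\neq\nu'$ we have $H^2(Y_\nu)\cdot H^2(Y_{\nu'})=0$. So the images of these two spaces cannot both project non-trivially to the same factor on the right. Both sides have $s$ non-zero factors, and therefore $\varphi$ maps each factor isomorphically onto a factor.

In particular $e_ve_{v'}\neq0$ in $H^\star(Y_\nu)$ for all $v,v'\in\cA$. By \eqref{SR}, any two vertices of the triangulation span an edge. This implies \eqref{sidon}, because the point $\frac12(v+v')$ lies in the relative interior of only one simplex. Proposition \ref{loop} thus applies to every $G_\nu$.

If $k=1$, then $g_1=\frac1n\one$ and $b_1=n+1$. If $k\geq2$, then every $b_u$ is less than $n$, because $\sum(b_u-1)=n$. Suppose that the second case occurs. Let $m=b_u$ be the least of all these integers, over all the groups. Then $3\leq m<n$, and $m$ is attained by a group $G_\nu$ with $k\geq2$.

The linear system \eqref{looprel} for the $g$'s is non-singular. So the $i$-th coordinates of the junior elements depend only on the block containing $i$. By \eqref{SR}, the classes $e_{\e_i}$ with $i\in N_u$ are therefore all equal to one class $\xi$, which is not proportional to $\eta=e_{g_{u+1}}$. The set $\{g_{u+1}\}\cup\{\e_i\mid i\in N_u\}$ is not a face, since its barycentre is the vertex $g_u$. Thus
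$$
\xi^{m-1}\eta=0\quad\text{in }H^\star(Y_\nu).
$$
By \eqref{loopring} and the choice of $m$, the polynomial $\varphi(\xi)^{m-1}\varphi(\eta)$ is a linear combination of $m$-th powers of the variables. A non-zero form of this kind is either square-free or a power of one variable. Since $m\geq3$, our polynomial is neither. Hence $k=1$ for every group.
\end{proof}

To pass to arbitrary isomorphisms of the global rings we use Lov\'asz's cancellation argument \cite{Lo}.

\begin{lemma}\label{cancel}
Let $A_0,A_1,A_2$ be finite-dimensional $\IC$-algebras, not necessarily with unit. If $A_0\times A_1\cong A_0\times A_2$, then $A_1\cong A_2$.
\end{lemma}
\begin{proof}
If $A_1\not\cong A_2$, the equations for an isomorphism generate the unit ideal. An identity expressing this, the three algebras, the given isomorphism and its inverse are all defined over a finitely generated ring. Reducing modulo a maximal ideal gives a counterexample over a finite field.

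Over that field, for every finite algebra $T$, the set ${\rm Hom}(T,A_0)$ is finite and non-empty. Hence ${\rm Hom}(T,A_1)$ and ${\rm Hom}(T,A_2)$ have the same size. Sorting homomorphisms by their kernels, we see by induction on $|T|$ that the numbers of injective homomorphisms also agree. Taking $T=A_1$ gives $A_1\cong A_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thiso}]
Assume (a), and let $p\in C$. The space $K_p$ has basis $e,\dots,e^{n-1}$, where $e$ is the class of the exceptional $\IP^{n-1}$ and $\int_Z e^n=(-n)^{n-1}$. The space $K_p^\CR$ has basis $E,\dots,E^{n-1}$, where $E$ is the junior class and $\int E^n=1/n$. Both are annihilated by $H^{>0}(X)$. As in \cite{BMP}, the substitution
\begin{equation}\label{isopoint}
E\longmapsto-\exp(\pi\ii/n)\,\frac en
\end{equation}
gives the isomorphism required in (b). Clearly (b) implies (c).

For the converses, note that near $p\in C$ the map $\rho$ is the blow-up of an ideal cosupported at $p$. It is therefore locally isomorphic to a crepant resolution $Y_p\to\IC^n/G_p$. The group $G_p$ is cyclic by Lemma \ref{cyclic}. Modulo $H^{2n}(X)$, the spaces $K_p$ and $K_p^\CR$ are closed under multiplication, and restriction identifies them with $H^{>0}(Y_p)$ and $A(G_p)^{>0}$. So (b) implies (a) by Theorem \ref{local}.

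Finally assume (c). In both rings the radical is the part of positive degree. By Poincar\'e duality its annihilator is $H^{2n}(X)$. The quotients of the radicals by these annihilators are
$$
A_0\times\prod_{p\in C}H^{>0}(Y_p)\qquad\text{and}\qquad A_0\times\prod_{p\in C}A(G_p)^{>0},
$$
with the same algebra $A_0$, because $q'$ is admissible over the rest of $\Sing X$. Lemma \ref{cancel} and Theorem \ref{local} give (a).
\end{proof}

\section{The case $\cX=\IP(1,n,n+1,\dots,n+1)$}\label{sec:family}

We prove the last assertion of Theorem \ref{thwps}. Put $r=n+1$, $w_0=1$ and $w_1=n$. The singular locus consists of the point of weight $n$ and of $S=\{x_0=x_1=0\}\cong\IP^{n-2}$, along which $X$ has transversal ${\rm A}_n$ singularities. Here $S^\circ=S$ and $\int_Sh^{n-2}=r^{2-n}$. The crepant resolution blows up the point and resolves the transversal surfaces minimally. Let $q_j$ be the parameter of the fibre $\Ga_j$ of $e_j\to S$, for $1\leq j\leq n$.

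The point is dealt with by \eqref{isopoint}, so it remains to prove the proposition below. The values of the parameters are those proposed by Perroni \cite{Pe}. The corresponding equivariant statement for surfaces is due to Coates, Corti, Iritani and Tseng \cite{CCIT}, and a similar Fourier computation appears in \cite{LP}. We include the computation in order to fix the constants.

\begin{proposition}
Let $\zeta$ be a primitive $r$-th root of unity. For $1\leq k\leq n$ put $f_k=(\zeta^{ka})_{0\leq a<r}$. Then
\begin{equation}\label{isoA}
H^j\longmapsto h^j,\qquad H^jE_{k/r}\longmapsto\frac{\exp(\pi\ii k/r)}{r}\,h^jD_{f_k}
\end{equation}
is a ring isomorphism $R_S^\CR\to R_S(\zeta,\dots,\zeta)$.
\end{proposition}
\begin{proof}
The classes $h^jD_{f_k}$ with $0\leq j\leq n-2$ form a basis of $K_S$, so \eqref{isoA} is an isomorphism of modules over $H^\star(X)$. It suffices to compare the pairings and the triple products of the generators.

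\medskip
(1) Stable maps to the fibres of $\pi$ form the bundle over $S$ associated with the space of stable maps to the ${\rm A}_n$ resolution. Their contribution is therefore the integral over $S$ of the equivariant invariant of that surface.

By \cite[Thm.~1.1 and Sec.~2.2]{Ma}, the equivariant invariant of three divisors $D,D',D''$ is $\kappa\,(D\cdot\Ga)(D'\cdot\Ga)(D''\cdot\Ga)$ in every positive multiple of a class $\Ga=\Ga_{a+1}+\dots+\Ga_b$, where $0\leq a<b\leq n$. It is zero in all other non-zero classes. We have $D_z\cdot\Ga=z_b-z_a$ and $\kappa=rh$. Adding these terms to Lemma \ref{Ar}, we find that the corrected value of $\pi_\star D_z^3$ is
$$
P(z)=rh\left(\Big(1-\frac r2\Big)\sum_az_a^3-\frac14\sum_{a\neq b}\frac{1+\zeta^{b-a}}{1-\zeta^{b-a}}(z_a-z_b)^3\right).
$$

\medskip
(2) The polarization $P(f_k,f_l,f_m)$ vanishes unless $r$ divides $k+l+m$. In that case it equals $r^2h\,(1-\frac r2-\frac\sigma4)$, where
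$$
\sigma=\sum_{\omega^r=1,\ \omega\neq1}\frac{1+\omega}{1-\omega}(1-\omega^k)(1-\omega^l)(1-\omega^m).
$$
If $k+l+m=r$, the summand is a monic polynomial in $\omega$ of degree $r$, with constant term $1$, which vanishes at $\omega=1$. So $\sigma=2r$. If $k+l+m=2r$, replacing $\omega$ by $\omega^{-1}$ gives $\sigma=-2r$. Thus $P(f_k,f_l,f_m)$ is $-r^2nh$ in the first case and $r^2h$ in the second. Moreover $\pi_\star(D_{f_k}D_{f_l})$ is $-r$ if $k+l=r$, and zero otherwise.

\medskip
(3) By \eqref{CRprod}, the non-zero integrals on the orbifold are
\begin{align*}
\int H^{n-2}E_{k/r}E_{l/r}&=r^{1-n}&&\text{if }k+l=r,\\
\int H^{n-3}E_{k/r}E_{l/r}E_{m/r}&=n\,r^{1-n}&&\text{if }k+l+m=r,\\
\int H^{n-3}E_{k/r}E_{l/r}E_{m/r}&=r^{1-n}&&\text{if }k+l+m=2r.
\end{align*}
In these three cases the product of the scalars in \eqref{isoA} is $-r^{-2}$, $-r^{-3}$ and $r^{-3}$. Multiplying by the values found in (2) and using $\int_Sh^{n-2}=r^{2-n}$, we obtain the same three numbers.
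\end{proof}

\end{document}
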